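# Loops of Clifford unitaries via a Hankel matrix and a square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiko and Hu classified loops of translation-invariant Clifford circuits on qudits of odd prime dimension $p$, in spatial dimension $d\le4$. Their reduction from loops to hermitian forms uses Karoubi's fundamental theorem of hermitian K-theory, Sturm sequences and Karoubi's group $V(R)$. We give a short matrix proof that uses none of these. A Hankel matrix and a truncated square root write any polynomial path of Lagrangians in terms of two shears, and linear interpolation then puts every loop in standard form. The classification follows in every dimension.

## 1. Statement

We use the definitions of [GH], written in matrix form. Throughout, $R$ is a commutative regular noetherian ring with involution in which $2$ is invertible. The variables $T$ and $\tau$ are fixed by the involution, and $^*$ denotes conjugate transpose. The ring describing qudits on $\mathbb Z^d$ is
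$$R_d=\mathbb F_p[x_1^{\pm1},\dots,x_d^{\pm1}],\qquad \bar x_i=x_i^{-1},\qquad p\text{ an odd prime}.$$

**Loops.** Give $R^n\oplus R^n$ the pairing $x^*y'-y^*x'$. A *Lagrangian* is a direct summand equal to its own orthogonal complement. We write $L$ for the standard Lagrangian $R^n\oplus0$, whatever the size and the coefficient ring.

A *loop over $R$* is a Lagrangian $\Lambda$ over $R[T]$ with $\Lambda(0)=\Lambda(1)=L$. A loop over $R[\tau]$ is a *homotopy* between its values at $\tau=0$ and $\tau=1$. Let $\Pi(R)$ be the set of loops modulo homotopy and stabilization $\Lambda\sim\Lambda\oplus L$. This is $\pi_0\Omega\mathcal L(R)$ in [GH].

**Forms.** A *form* is an invertible hermitian matrix. Put $\lambda=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\Phi(R)$ be the set of forms of even size, modulo $q\sim q\oplus\lambda$ and modulo $q(0)\sim q(1)$ for forms $q(\tau)$ over $R[\tau]$. This is $\pi_0\mathcal F(R)$ in [GH].

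The Witt group $W(R)$ consists of all forms modulo $q\sim q\oplus\lambda$ and congruence $q\sim g^*qg$, with $g$ invertible. Its subgroup of classes of even size is $I(R)$. In all these sets, addition is direct sum.

**Standard loops.** For hermitian $n\times n$ matrices $S,Y$ over $R[T]$, put
$$\langle S,Y\rangle=\begin{pmatrix}1&0\\S&1\end{pmatrix}\begin{pmatrix}1&-Y\\0&1\end{pmatrix}\bigl(0\oplus R[T]^n\bigr)=\operatorname{im}\begin{pmatrix}Y\\SY-1\end{pmatrix}.$$
Both shears preserve the pairing, so this is a Lagrangian. It is a loop exactly when $Y(i)=S(i)^{-1}$ for $i=0,1$. Two forms $q_0,q_1$ of equal size therefore give a loop
$$\ell(q_0,q_1)=\bigl\langle\,(1-T)q_0+Tq_1,\ (1-T)q_0^{-1}+Tq_1^{-1}\,\bigr\rangle .$$

The *shifts* are the loops $\ell(q,g^*qg)$. They represent the image of $K_1(R)$ defined in [GH, §6.2]. The group $\Omega\mathfrak C(d,p)$ of [GH] is $\Pi(R_d)$ modulo shifts and loops defined over $\mathbb F_p$.

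**Theorem 1.** *For every loop $\Lambda$ there is a hermitian matrix $S$ over $R[T]$ whose graph is complementary to a stabilization of $\Lambda$. The Maslov index*
$$\operatorname{Mas}(\Lambda)=[\,S(1)\oplus-S(0)^{-1}\,]$$
*is independent of all choices and gives an isomorphism of abelian groups $\Pi(R)\cong\Phi(R)$. It induces an isomorphism $\Pi(R)/\text{shifts}\cong I(R)$.*

**Theorem 2.** *For every odd prime $p$ and every $d\ge0$,*
$$\Omega\mathfrak C(d,p)\cong W(\mathbb F_p)^{\binom d4+\binom d8+\binom d{12}+\cdots}.$$
*In particular, $\Omega\mathfrak C(d,p)=0$ for $d\le3$, and*
$$\Omega\mathfrak C(4,p)\cong\begin{cases}\mathbb Z/2\oplus\mathbb Z/2,&p\equiv1\pmod 4,\\ \mathbb Z/4,&p\equiv3\pmod4.\end{cases}$$

## 2. Previous work and what is new

Theorem 1 and the cases $d\le4$ of Theorem 2 are due to Geiko and Hu [GH], who adapt the work of Barge and Lannes [BL] to rings with involution. I know of no simpler published proof. Their argument has four stages.

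1. They lift a path of Lagrangians to the unitary group and factor it into elementary and hyperbolic matrices. This needs a homotopy invariance theorem for unitary groups, which they quote from Karoubi's work [K1, K2]. For the trivial involution it is proved in [BL, Appendix D].
2. They use Sturm sequences to turn this factorization into a complementary graph, and so define the Maslov index.
3. They pass from $\Phi(R)$ to $I(R)$ through Karoubi's group $V(R)$, using homotopy invariance of $K_1$.
4. They quote Ranicki's computation of $W(R_d)$, and use an explicit splitting map from [H] to locate $I(R_4)$.

**The main new ingredient is the proof of Proposition 3.** It replaces stages 1 and 2, including the quoted homotopy invariance theorem, by one explicit construction from a basis of the Lagrangian. It needs no lift to the unitary group and no factorization of such a lift. We also dispense with $V(R)$, homotopy invariance of $K_1$, the Quillen–Suslin–Swan theorem and the explicit splitting map. The formula for $d>4$ is a by-product.

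Several ideas are borrowed. Realizing a power series through its Hankel matrix is standard in linear systems theory [HK]. Hankel and Bézout forms also appear in Cazanave's work on homotopy classes of rational functions [C]. Linearizing and then taking a square root is the classical way to prove homotopy invariance of Witt groups [K1, O]. The standard loops and the comparison matrix in §4.3 come from [BL, GH]. Everything we need about these constructions is proved below.

We quote only the following classical results. Both are also used in [GH], and neither concerns loops.

**(K)** *Grothendieck's theorem* [W, Theorem II.7.8]. For a regular noetherian ring $A$, the inclusions induce isomorphisms $K_0(A)\cong K_0(A[T])\cong K_0(A[T,T^{-1}])$.

**(R)** *Witt groups of Laurent extensions* [R]; see also [H]. For a ring $A$ with involution and $\frac12\in A$, there are groups $V_i(A)$ and $U_i(A)$, $i\in\mathbb Z/4$, with $V_0=W$. They agree if all finitely generated projective $A$-modules are stably free. For $\bar z=z^{-1}$,
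$$V_i(A[z,z^{-1}])\cong V_i(A)\oplus U_{i-1}(A),$$
where the first summand comes from the inclusion of $A$. For odd $p$, the groups $V_1,V_2,V_3$ of $\mathbb F_p$ vanish. The group $W(\mathbb F_p)$ is $(\mathbb Z/2)^2$ if $p\equiv1\pmod4$, and $\mathbb Z/4$ if $p\equiv3\pmod4$.

Theorem 1 uses only (K), and only to choose a basis.

## 3. Two shears suffice

**Proposition 3.** *Let $\Lambda$ be a Lagrangian over $R[T]$ with $\Lambda(0)=L$. Then some stabilization of $\Lambda$ equals $\langle S,Y\rangle$ for hermitian matrices $S,Y$ over $R[T]$.*

*Proof.* By (K), $\Lambda$ is stably free. After stabilizing, choose a basis and write it as the columns of $\binom PQ$, where $P,Q$ are $n\times n$ matrices. Since $\Lambda(0)=L$, we may assume $P(0)=1$. Since $\Lambda$ is an isotropic direct summand,
$$P^*Q=Q^*P,\qquad CP+DQ=1$$
for some polynomial matrices $C,D$. Over $R[[T]]$, the module $\Lambda$ is thus the graph of the hermitian power series
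$$F=QP^{-1}=\sum_{k\ge0}F_kT^k .$$
We will find hermitian polynomial matrices $S,Y$ with $F\oplus0=S-Y^{-1}$.

**Step 1: the Hankel matrix.** Choose $m\ge1$ larger than the degrees of $P=\sum P_jT^j$ and $Q$. Let $e_0,\dots,e_{m-1}$ be the block columns, each of width $n$, of the $mn\times mn$ identity matrix. Put $e=e_0$. Define the companion matrix $a$ and the hermitian Hankel matrix $b$, both over $R$, by
$$ae_i=e_{i+1}\quad(i<m-1),\qquad ae_{m-1}=-\sum_{j=1}^m e_{m-j}P_j,\qquad b=(F_{i+j})_{0\le i,j<m}.$$
We claim that, for some $N\ge1$ and some matrix $c$ over $R$,
$$F=e^*b(1-Ta)^{-1}e,\qquad ba=a^*b,\qquad a^N=cb. \tag{1}$$

The definition of $a$ and the equation $FP=Q$ give, for $k\ge m$,
$$\sum_{j=0}^m a^{k-j}eP_j=0,\qquad \sum_{j=0}^mF_{k-j}P_j=0. \tag{2}$$
The identity $e_i^*ba^ke=F_{i+k}$ holds for $k<m$ by definition. By (2) and induction, it holds for all $k$. Taking $i=0$ gives the first part of (1). The identity also shows that $ba=(F_{i+j+1})$ is hermitian, which is the second part.

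For the third part, (2) says that $Z=(1-Ta)^{-1}eP$ is a polynomial. Since $P^{-1}=C+DF$,
$$(1-Ta)^{-1}e=ZC+ZDF .$$
Write $ZD=\sum H_lT^l$, and choose $N\ge1$ larger than the degrees of $ZC$ and $ZD$. For $0\le j<m$, comparing coefficients of $T^{N+j}$ gives
$$a^Ne_j=\sum_lH_lF_{N-l+j}=\sum_lH_l\,e^*(a^*)^{N-l}\,b\,e_j .$$
So $c=\sum_lH_le^*(a^*)^{N-l}$ satisfies $a^N=cb$.

**Step 2: the square root.** We construct polynomial matrices $\beta$ and $\gamma=\gamma^*$ such that
$$\gamma(0)\text{ is invertible},\qquad F=\beta^*\gamma^{-1}\beta,\qquad (\beta\ \ \gamma)\text{ is surjective over }R[T]. \tag{3}$$
If $b$ were invertible, we could take $\beta=e$ and $\gamma=(1-Ta)b^{-1}$. In general we use the fact that $a$ is nilpotent modulo $b$, so that $1-Ta$ is a square modulo $b$.

Truncating the binomial series of $\sqrt{1-t}$ gives $\varphi,\psi\in\mathbb Z[\frac12][t]$ with
$$\varphi(0)=1,\qquad 1-t=\varphi(t)^2+t^{2N}\psi(t).$$
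Put
$$u=\varphi(Ta),\qquad h=T^{2N}\,c\,b\,\psi(Ta)\,c^* .$$
Since $ba=a^*b$, the matrix $h$ is hermitian and $u^*b=bu$. Also $bc^*b=(a^*)^Nb=ba^N$, so
$$hb=T^{2N}c\,\psi(Ta)^*\,bc^*b=T^{2N}cb\,\psi(Ta)\,a^N=(Ta)^{2N}\psi(Ta).$$
Hence $hb+u^2=1-Ta$. Define
$$\beta=\begin{pmatrix}e\\0\end{pmatrix},\qquad\gamma=\begin{pmatrix}h&u\\u^*&-b\end{pmatrix},\qquad\text{so that}\qquad\gamma\begin{pmatrix}b\\u\end{pmatrix}=\begin{pmatrix}1-Ta\\0\end{pmatrix}. \tag{4}$$
The matrix $\gamma(0)=\left(\begin{smallmatrix}0&1\\1&-b\end{smallmatrix}\right)$ is invertible. By (4), the upper left block of $\gamma^{-1}$ is $b(1-Ta)^{-1}$. Thus $\beta^*\gamma^{-1}\beta=F$ by (1).

It remains to show that the cokernel $M$ of $(\beta\ \ \gamma)$ is zero. The block row $(u^*\ \ {-b})$ is surjective, because $\varphi$ is invertible modulo $t^N$ and $(a^*)^N=bc^*$. So $M$ is generated by the columns of the matrices $\binom{e_i}0$. By (4), we have $\binom{Tax}0=\binom x0$ in $M$ for every polynomial vector $x$. Hence, in $M$,
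$$T^i\binom{e_i}0=\binom{(Ta)^ie}0=\binom e0=0 .$$
Thus $T^mM=0$. On the other hand, $M=TM$ because $\gamma(0)$ is invertible. Therefore $M=0$, and (3) holds.

**Step 3: the shears.** By (3), there are polynomial matrices $r,s$ with $\beta r+\gamma s=1$. The matrix
$$E=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix}=\begin{pmatrix}1&-r\\\beta&\gamma s\end{pmatrix}$$
is invertible over $R[T]$. So $Y=-E^{-1}(1\oplus\gamma)(E^*)^{-1}$ is a hermitian polynomial matrix, and over $R[[T]]$,
$$-Y^{-1}=E^*(1\oplus\gamma^{-1})E=\begin{pmatrix}1+F&\beta^*s-r\\s^*\beta-r^*&r^*r+s^*\gamma s\end{pmatrix}.$$
Therefore $S=(F\oplus0)+Y^{-1}$ is also a hermitian polynomial matrix.

Over $R[[T]]$, both $\Lambda\oplus L$ and $\langle S,Y\rangle$ become the graph of $F\oplus0=S-Y^{-1}$. A direct summand of $R[T]^k$ is the set of vectors fixed by an idempotent matrix. It therefore consists exactly of the polynomial vectors in its extension to $R[[T]]$. Hence $\Lambda\oplus L=\langle S,Y\rangle$. ∎

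## 4. The Maslov index is an isomorphism

### 4.1. Elementary homotopies

A product of elementary matrices is joined to the identity by multiplying the off-diagonal entry of each factor by $\tau$. Such a product $g$ therefore acts trivially on $\Phi(R)$, where it acts by congruence, and on $\Pi(R)$, where it acts by $g\oplus(g^*)^{-1}$.

This applies to even permutations of coordinates. An odd permutation becomes even if we stabilize by two coordinates and also exchange them. That exchange fixes both $\lambda$ and $L$. So permutations act trivially, and direct sum makes $\Phi(R)$ and $\Pi(R)$ commutative monoids.

Block elimination is also elementary. So for a form of even size with an invertible block $q$,
$$\left[\begin{pmatrix}A&B^*\\B&q\end{pmatrix}\right]=\bigl[(A-B^*q^{-1}B)\oplus q\bigr]\quad\text{in }\Phi(R). \tag{5}$$
The homotopy $\left(\begin{smallmatrix}0&1\\1&\tau q\end{smallmatrix}\right)$ now gives $[q\oplus-q^{-1}]=0$ for every form $q$. In particular, $\Phi(R)$ is a group.

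### 4.2. Every loop is standard

Call $(S,Y)$ a *presentation* of a loop $\Lambda$ if $\langle S,Y\rangle$ is a stabilization of $\Lambda$. Presentations exist by Proposition 3. For any constant form $q$, the pair $(S\oplus q,Y\oplus q^{-1})$ is another presentation. So we may take the size to be even.

Let $S^\flat,Y^\flat$ be the matrices of degree at most one that agree with $S,Y$ at $T=0,1$. Then
$$\bigl\langle(1-\tau)S+\tau S^\flat,\ (1-\tau)Y+\tau Y^\flat\bigr\rangle$$
is a loop over $R[\tau]$, because the values at $T=0,1$ do not move. Hence $\Lambda$ has the same class as $\ell(S(0),S(1))$.

The construction $\ell$ respects direct sums and homotopies of forms, and $\ell(q,q)=L$. Padding its arguments with copies of $\lambda$ to equal size, we obtain an additive map
$$\ell:\Phi(R)\times\Phi(R)\to\Pi(R)$$
that vanishes on the diagonal. We have just shown that it is onto. Since $\ell(x,y)=\ell(x,x)+\ell(0,y-x)$, the homomorphism
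$$\sigma:\Phi(R)\to\Pi(R),\qquad \sigma(y)=\ell(0,y),$$
is onto as well.

### 4.3. The inverse map

The Lagrangian complements of $L$ are the modules $\{(Yv,-v)\}$ with $Y$ hermitian. Shearing by $S$ shows that the Lagrangian complements of the graph of $S$ are exactly the $\langle S,Y\rangle$. So the matrices $S$ in Theorem 1 are exactly those that occur in presentations. In particular they exist, and $S(0)$ and $S(1)$ are invertible.

Adding $(q,q^{-1})$ to a presentation does not change $[S(1)\oplus-S(0)^{-1}]$. To compare two presentations, we may therefore assume that they have the same even size. Then $\langle S,Y\rangle=\langle S',Y'\rangle$, and the two indices are $[S(1)]-[S(0)]$ and $[S'(1)]-[S'(0)]$.

The map $(x,y)\mapsto S'x-y$ sends the basis $\binom{Y'}{S'Y'-1}$ of this Lagrangian to the identity matrix. It sends the other basis $\binom Y{SY-1}$ to $1+(S'-S)Y$, which is therefore invertible. Adding the first block column times $Y$ to the second now shows that
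$$G=\begin{pmatrix}S'-S&1\\1&-Y\end{pmatrix}$$
is invertible over $R[T]$. Hence $[G(0)]=[G(1)]$. For $i=0,1$ we have $Y(i)=S(i)^{-1}$, so (5) gives
$$[G(i)]=[S'(i)\oplus-S(i)^{-1}]=[S'(i)]-[S(i)].$$
Thus the two indices agree.

Finally, apply Proposition 3 over the regular ring $R[\tau]$ to a homotopy of loops. Its presentation specializes to presentations of both ends, and $S(1)\oplus-S(0)^{-1}$ is a form over $R[\tau]$ joining their indices. So $\operatorname{Mas}$ is well defined on $\Pi(R)$.

By construction $\operatorname{Mas}(\sigma(y))=y$. Since $\sigma$ is onto, it is an isomorphism with inverse $\operatorname{Mas}$.

## 5. Shifts and the classification

The next lemma is due to Karoubi. We include the standard proof; compare [O].

**Lemma 4.** *If $G$ is a form over $R[T]$, then $G(0)$ and $G(1)$ have the same class in $W(R)$.*

*Proof.* Suppose $G$ has degree $k\ge2$ and leading coefficient $G_k$. The matrix
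$$\begin{pmatrix}G-T^kG_k&T^{k-1}&-TG_k/2\\T^{k-1}&0&1\\-TG_k/2&1&0\end{pmatrix}$$
has smaller degree. By block elimination it is congruent to $G\oplus\lambda\oplus\dots\oplus\lambda$.

So we may assume $G=G_0(1-Tv)$, where $G_0v=v^*G_0$. The inverse $\sum T^jv^j$ of $1-Tv$ is a polynomial, so $v$ is nilpotent. The binomial series $w=\sqrt{1-Tv}$ is then an invertible polynomial matrix, and $w^*G_0w=G_0w^2=G$. ∎

**End of the proof of Theorem 1.** By Lemma 4, $I(R)$ is obtained from $\Phi(R)$ by imposing congruence. In other words, it is the quotient by the elements $[g^*qg]-[q]$. These are exactly the Maslov indices of the shifts. (If $q$ has odd size, first replace $q,g$ by $q\oplus1,g\oplus1$.) Hence $\Pi(R)/\text{shifts}\cong I(R)$. ∎

**Proof of Theorem 2.** The isomorphisms of Theorem 1 commute with extension of scalars, because $\ell$ does. Therefore
$$\Omega\mathfrak C(d,p)\cong I(R_d)/I(\mathbb F_p)\cong W(R_d)/W(\mathbb F_p).$$
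The second isomorphism holds because $I$ is the kernel of size modulo $2$, and the $1\times1$ form $(1)$ is defined over $\mathbb F_p$.

By (K), finitely generated projective modules over each $R_d$ are stably free. Applying (R) once for each variable gives
$$W(R_d)\cong\bigoplus_{j=0}^dV_{-j}(\mathbb F_p)^{\binom dj},$$
where the summand $j=0$ is the image of $W(\mathbb F_p)$. The group $V_{-j}(\mathbb F_p)$ is $W(\mathbb F_p)$ if $4$ divides $j$, and is zero otherwise. Removing the summand $j=0$ gives the theorem. ∎

**Remark.** The same computation gives
$$\Omega\mathfrak C(d+1,p)\cong\Omega\mathfrak C(d,p)\oplus V_3(R_d).$$
By [H], $V_3(R_d)$ is the group of translation-invariant Clifford cellular automata modulo circuits and shifts, without coarse-graining. For $d\le3$ the first summand vanishes. This recovers the correspondence observed in [GH] between loops in dimension $d+1$ and automata in dimension $d$.

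## References

[BL] J. Barge and J. Lannes, *Suites de Sturm, indice de Maslov et périodicité de Bott*, Progress in Mathematics 267, Birkhäuser, 2008.

[C] C. Cazanave, *Algebraic homotopy classes of rational functions*, arXiv:0912.2227.

[GH] R. Geiko and Y. Hu, *Homotopy classification of loops of Clifford unitaries*, arXiv:2306.09903.

[H] J. Haah, *Topological phases of unitary dynamics: classification in Clifford category*, arXiv:2205.09141.

[HK] B. L. Ho and R. E. Kalman, *Effective construction of linear state-variable models from input/output functions*, Regelungstechnik 14 (1966), 545–548.

[K1] M. Karoubi, *Périodicité de la K-théorie hermitienne*, Lecture Notes in Mathematics 343, Springer, 1973, 301–411.

[K2] M. Karoubi, *Le théorème fondamental de la K-théorie hermitienne*, Ann. of Math. 112 (1980), 259–282.

[O] M. Ojanguren, *On Karoubi's theorem: $W(A)=W(A[t])$*, Arch. Math. 43 (1984), 328–331.

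[R] A. A. Ranicki, *Algebraic L-theory, I: Foundations* and *II: Laurent extensions*, Proc. London Math. Soc. (3) 27 (1973), 101–125 and 126–158.

[W] C. A. Weibel, *The K-book*, Graduate Studies in Mathematics 145, American Mathematical Society, 2013.
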